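\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\Delta}
\newcommand{\vac}{{\bf 1}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}

\begin{document}
\title[A two--point formula for invariant Hermitian forms]{A two--point formula for invariant Hermitian forms on vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kac, M\"oseneder Frajria and Papi which classifies the invariant Hermitian forms on a conformal vertex algebra. The form is written down as a two--point function, and its invariance is the associativity of a three--point function. No dual module or enveloping algebra is needed. We also give short proofs of their results on twisted modules and on $W$--algebras.
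\end{abstract}
\maketitle

\section{Introduction}
This paper is about the existence of invariant Hermitian forms on a vertex (super)algebra $V$ with a Virasoro vector $L$. The conformal weights $\D_a$ lie in $\frac12\Z$, and no relation is assumed between $\D_a$ and the parity $p(a)\in\{0,1\}$. Given a conjugate linear involution $\phi$ of $V$, put
\begin{equation}\label{A}
g(a)=e^{-\pi\sqrt{-1}(\D_a+\frac12p(a))}\phi(a),\qquad A(z)=e^{zL_1}z^{-2L_0}g.
\end{equation}
A form on $V$, conjugate linear in its first argument, is $\phi$--\emph{invariant} if
\begin{equation}\label{inv}
(u,Y(a,z)v)=(Y(A(z)a,z^{-1})u,v),\qquad a,u,v\in V.
\end{equation}
Kac, M\"oseneder Frajria and Papi \cite[Theorem 4.3]{KMP} proved that the $\phi$--invariant Hermitian forms correspond to the functionals on $V_0/L_1V_1$ which satisfy a reality condition. In particular, when $V_0=\C\vac$, a non--zero form exists exactly when $L_1V_1=0$. Their results on $W$--algebras rest on this theorem, and so does the recent paper \cite{KMP2}.

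The notion of an invariant form goes back to \cite{B} and \cite{FHL}, and its Hermitian version to \cite{DL} and \cite{AL}. The classification of invariant bilinear forms is due to Li \cite{Li}. His proof, which \cite{KMP} follows, first establishes the Borcherds identity for the dual of $V$ and then maps $V$ to its dual by means of a vacuum--like vector. Scheithauer \cite[Theorem 2.13]{S} and Roitman \cite{R} define the form through the adjoint of the mode $u_{(-1)}$. In \cite{R} this requires an anti--involution of the completed enveloping algebra of $V$, whose existence is, as noted there, equivalent to that of dual modules.

Our proof (Theorem \ref{main}) avoids this step altogether. If $\ev{\,\cdot\,}$ is the given functional, we define
\begin{equation}\label{form}
\boxed{\;(u,v)=\ev{\,Y(ge^{-L_1}u,1)\,e^{-L_1}v\,}.\;}
\end{equation}
The reason for this formula is geometric. Condition \eqref{inv} places $v$ at $0$ and $u$ at $\infty$, and it involves the inversion $z\mapsto z^{-1}$. The change of variable $t=z/(1+z)$, implemented by $e^{-L_1}$, moves the two points to $0$ and $1$ and turns the inversion into the reflection $t\mapsto1-t$. Invariance then becomes associativity in $V$ itself, and Hermitian symmetry becomes skew--symmetry. The proof does not need the weight spaces to be finite--dimensional, or the weights to be bounded below.

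The tools are classical. Rationality of three--point functions, the conjugation formula for $e^{L_1}$, and the use of skew--symmetry to prove symmetry of a form all appear in \cite{FHL}. M\"obius covariance of correlation functions is a basic principle of conformal field theory (see e.g.\ \cite{GG}). Our contribution is to take \eqref{form} as the definition and to verify \eqref{inv} directly.

Section \ref{setup} fixes notation and Section \ref{forms} contains the proof. The last two sections are not needed for it; they recover the other principal results of \cite{KMP}. In Section \ref{modules} we treat the conjugate contragredient of a twisted module and invariant forms on modules. In Section \ref{W} we obtain the invariant form on the $W$--algebra of a Dynkin datum, and the obstruction to unitarity of minimal $W$--algebras. No result proved in \cite{KMP} is used.

We work over $\C$. Conjugate linear maps act on formal series coefficientwise, so that formal variables are treated as real.

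\section{Setup}\label{setup}
\subsection{Basic definitions}
Let $V$ be a vertex algebra with vacuum $\vac$, translation operator $T$ and fields $Y(a,z)=\sum_na_{(n)}z^{-n-1}$. Write $p(a,b)=(-1)^{p(a)p(b)}$. We assume that $V$ has a Virasoro vector $L$ such that $L_{-1}=T$, that $V=\bigoplus_{n\in\frac12\Z}V_n$ is the sum of the eigenspaces of $L_0$, and that $L_1$ is locally nilpotent. As in \cite{KMP}, we call $V$ \emph{conformal} if moreover $V_n=0$ for $n<0$, $\dim V_n<\infty$ for all $n$, and $V_0=\C\vac$.

We shall use the following standard facts \cite{K}. One has $L_n\vac=0$ for $n\ge-1$, $L_1L=0$, $Y(a,z)\vac=e^{zT}a$, $Y(Ta,z)=\partial_zY(a,z)$, and
\begin{gather}
Y(a,z)b=p(a,b)\,e^{zT}Y(b,-z)a,\label{skew}\\
[L_0,Y(a,z)]=Y((L_0+zT)a,z),\qquad [L_1,Y(a,z)]=Y((L_1+2zL_0+z^2T)a,z).\label{L01}
\end{gather}
The relation $[L_1,L_0]=L_1$ gives
\begin{equation}\label{sl2}
e^{zL_1}L_0=(L_0+zL_1)e^{zL_1},\qquad z^{-2L_0}L_1=z^2L_1z^{-2L_0}.
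\end{equation}

A \emph{conjugate linear involution} of $V$ is a conjugate linear, parity preserving automorphism $\phi$ of all the products $a_{(n)}b$, with $\phi^2=I$ and $\phi(L)=L$. Fix one, and define $g$ and $A(z):V\to V[z,z^{-1}]$ by \eqref{A}. Then $g$ fixes $\vac$ and $L$. Since $a_{(n)}b$ has weight $\D_a+\D_b-n-1$ and parity $p(a)+p(b)-2p(a)p(b)$, we have
\begin{equation}\label{g}
g^2=I,\qquad gL_0=L_0g,\qquad gL_1=-L_1g,\qquad gY(a,z)b=p(a,b)Y(ga,-z)gb.
\end{equation}
We set
$$
\omega=A(1)=e^{L_1}g=ge^{-L_1},\qquad Y^*(a,z)=Y(A(z)a,z^{-1}).
$$

\subsection{Twisted modules}
Let $\Z\subseteq\Gamma\subseteq\R$ be a subgroup, and let $\Upsilon$ be a vertex algebra grading $V=\bigoplus_{[\gamma]\in\Gamma/\Z}V^{[\gamma]}$ preserved by $L_0$. Let $M$ be a superspace with a parity preserving linear map $a\mapsto Y_M(a,z)$ such that $Y_M(\vac,z)=I$ and $Y_M(a,z)M\subseteq z^{-\gamma}M((z))$ for $a\in V^{[\gamma]}$. It is a $\Upsilon$--\emph{twisted module} if the Borcherds identity
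\begin{multline}\label{Bor}
\Res_z z^\mu\big(i_{z,w}(z-w)^nY_M(a,z)Y_M(b,w)-p(a,b)\,i_{w,z}(z-w)^nY_M(b,w)Y_M(a,z)\big)m\\
=\Res_s(w+s)^\mu s^n\,Y_M(Y(a,s)b,w)m
\end{multline}
holds for $a\in V^{[\alpha]}$, $b\in V^{[\beta]}$, $m\in M$, $\mu\in\alpha+\Z$ and $n\in\Z$. Here $i_{z,w}$ is the expansion in $|z|>|w|$, and powers of $w+s$ are expanded in non--negative powers of $s$.

The next lemma is well known (see \cite{BM} for twisted modules). In Section \ref{forms} we need it only for $M=V$ with the trivial grading, where it is the usual locality and associativity.

\begin{lemma}\label{assoc}
Fix $a,b,m$, and $N\ge0$ such that $a_{(n)}b=0$ for $n\ge N$. Then \eqref{Bor} holds for all $\mu,n$ if and only if
\begin{gather}
P(z,w):=(z-w)^NY_M(a,z)Y_M(b,w)m=p(a,b)(z-w)^NY_M(b,w)Y_M(a,z)m,\label{loc}\\
P(w+s,w)=s^NY_M(Y(a,s)b,w)m.\label{prod}
\end{gather}
\end{lemma}
\begin{proof}
The cases $n=N$ of \eqref{Bor} amount to \eqref{loc}. Assume \eqref{loc}. Then the exponents of both $z$ and $w$ in $P$ are bounded below, so $P(w+s,w)$ is defined. The left side of \eqref{Bor} equals
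$$
\Res_z z^\mu P(z,w)\,(i_{z,w}-i_{w,z})(z-w)^{n-N}=\Res_s s^{n-N}(w+s)^\mu P(w+s,w),
$$
since both expressions are the Taylor coefficient of order $N-n-1$ of $z^\mu P(z,w)$ at $z=w$ (zero if $n\ge N$). Hence \eqref{Bor}, for all $n$, is \eqref{prod} multiplied by the invertible series $(w+s)^\mu$.
\end{proof}

\section{Invariant Hermitian forms on vertex algebras}\label{forms}
We first record how $e^{-L_1}$ moves a field. Formula \eqref{zero} below is a case of \cite[(5.2.38)]{FHL}.

\begin{lemma}\label{move}
For $a,v\in V$ one has
\begin{align}
e^{-L_1}Y^*(a,z)v&=Y\Big(A(1+z)a,\frac1{1+z}\Big)e^{-L_1}v&&\text{in }V((z^{-1})),\label{infty}\\
e^{-L_1}Y(a,z)v&=Y\Big(gA(1+z)a,\frac z{1+z}\Big)e^{-L_1}v&&\text{in }V((z)).\label{zero}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{sl2}, $\partial_zA(z)=-(L_1+2z^{-1}L_0)A(z)$. Hence, by \eqref{L01},
$$
\partial_zY^*(a,z)=-Y\big((L_1+2z^{-1}L_0+z^{-2}T)A(z)a,z^{-1}\big)=-[L_1,Y^*(a,z)].
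$$
Thus $Y^*(a,z)L_1=(L_1+\partial_z)Y^*(a,z)$, and so $Y^*(a,z)e^{L_1}=e^{L_1}e^{\partial_z}Y^*(a,z)$. On a given vector all sums here are finite in each power of $z$. As $e^{\partial_z}$ replaces $z$ by $z+1$, this is \eqref{infty}.

By \eqref{sl2} and \eqref{g}, $A(x)A(y)=e^{x(1-xy)L_1}(xy)^{-2L_0}$. In particular
$$
A(z^{-1})A(z)=I,\qquad A(1+z^{-1})A(z)=e^{-(1+z)L_1}(1+z)^{-2L_0}=gA(1+z).
$$
So \eqref{zero} follows from \eqref{infty} on replacing first $z$ by $z^{-1}$ and then $a$ by $A(z)a$.
\end{proof}

Given a conjugate linear functional $F$ on $V_0$, define a linear functional on $V$ by $\ev v=\overline{F(v_0)}$, where $v_0$ is the component of $v$ in $V_0$. By the grading, $\ev{Y(u,z)v}$ is a Laurent polynomial in $z$, so \eqref{form} makes sense.

\begin{theorem}[{\cite[Theorem 4.3, Remark 4.4]{KMP}}]\label{main}
Setting $F(v)=(v,\vac)$ defines an $\R$--linear isomorphism from the space of $\phi$--invariant Hermitian forms on $V$ onto the space of conjugate linear functionals $F$ on $V_0$ such that
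\begin{equation}\label{F}
F(L_1V_1)=0,\qquad F(gv)=\overline{F(v)}\quad(v\in V_0).
\end{equation}
The inverse map is given by \eqref{form}.
\end{theorem}
\begin{proof}
Since $A(z)L=z^{-4}L$, any sesquilinear form satisfying \eqref{inv} satisfies
\begin{equation}\label{Ln}
(u,L_nv)=(L_{-n}u,v).
\end{equation}
Let $(\cdot\,,\cdot)$ be an invariant Hermitian form. By \eqref{Ln}, the spaces $V_n$ are mutually orthogonal, and $\vac$ is orthogonal to $L_1V$ and to $TV$. Applying \eqref{inv} to the vacuum gives
$$
(u,e^{zT}v)=(Y^*(v,z)u,\vac),
$$
so $F$ determines the form. For $u=\vac$ and $v\in V_0$ this reads $(\vac,v)=(e^{T/z}e^{zL_1}gv,\vac)=(gv,\vac)$. Thus $F$ satisfies \eqref{F}.

Conversely, let $F$ satisfy \eqref{F}, and define $(u,v)=\ev{Y(\omega u,1)e^{-L_1}v}$, as in \eqref{form}. Note that $\ev{L_0v}=\ev{L_1v}=0$ and $\ev{gv}=\overline{\ev v}$ for all $v\in V$. In particular $(\vac,v)=\ev v$.

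\smallskip
\emph{Step 1: the spaces $V_n$ are mutually orthogonal.} Expanding $\ev{(L_0-L_1)Y(b,1)c}=0$ by \eqref{L01}, we get
$$
\ev{Y((L_0+L_1)b,1)c}=\ev{Y(b,1)(L_0-L_1)c}.
$$
By \eqref{sl2}, $(L_0+L_1)\omega=\omega L_0$ and $(L_0-L_1)e^{-L_1}=e^{-L_1}L_0$. Taking $b=\omega u$ and $c=e^{-L_1}v$ therefore gives $(L_0u,v)=(u,L_0v)$.

\smallskip
\emph{Step 2: the form is invariant.} Let $a,u,v$ have definite parity, and put $u'=\omega u$, $v'=e^{-L_1}v$. For any $b$ of the same parity as $a$, the series
\begin{equation}\label{three}
\ev{Y(u',1)Y(b,t)v'}\in\C((t)),\qquad p(a,u)\ev{Y(Y(b,s)u',1)v'}\in\C((s))
\end{equation}
are the expansions of one rational function of $t$, at $t=0$ and at $s=t-1=0$ respectively. Indeed, apply Lemma \ref{assoc} to $b,u',v'\in V$. The exponents in $\ev{P(t,w)}$ are bounded below and, by the grading, only finitely many total degrees occur. So $\ev{P(t,w)}$ is a Laurent polynomial, and the rational function is $p(a,u)\ev{P(t,1)}/(t-1)^N$.

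Now put $b(z)=gA(1+z)a$, a finite sum of vectors multiplied by integer powers of $1+z$. By \eqref{zero}, and by \eqref{infty} followed by \eqref{g},
\begin{align*}
(u,Y(a,z)v)&=\ev{Y(u',1)\,Y\Big(b(z),\frac z{1+z}\Big)v'}&&\text{in }\C((z)),\\
(Y^*(a,z)u,v)&=p(a,u)\ev{Y\Big(Y\Big(b(z),\frac{-1}{1+z}\Big)u',1\Big)v'}&&\text{in }\C((z^{-1})).
\end{align*}
The right sides are the series \eqref{three} for $t=z/(1+z)$ and $s=t-1=-1/(1+z)$. They are therefore the expansions at $0$ and at $\infty$ of one rational function of $z$. By Step 1 the left sides are Laurent polynomials. Hence they are equal, which is \eqref{inv}.

\smallskip
\emph{Step 3: the form is Hermitian.} By Step 2 and \eqref{Ln}, $\ev{Tv}=(\vac,Tv)=(L_1\vac,v)=0$. Using \eqref{g} and then \eqref{skew}, we obtain
$$
\overline{(u,v)}=\ev{gY(\omega u,1)e^{-L_1}v}=p(u,v)\ev{Y(e^{-L_1}u,-1)\omega v}=\ev{Y(\omega v,1)e^{-L_1}u}=(v,u).
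$$
Finally, $(v,\vac)=\overline{\ev v}=F(v)$ for $v\in V_0$.
\end{proof}

\begin{cor}\label{cft}
Let $V$ be conformal.
\begin{enumerate}
\item[(a)] A non--zero $\phi$--invariant Hermitian form on $V$ exists if and only if $L_1V_1=0$. In that case there is exactly one with $(\vac,\vac)=1$. It is given by \eqref{form}, where $\ev v$ is the coefficient of $\vac$ in $v$.
\item[(b)] If this form is positive definite, then $2\D_u+p(u)$ is even for every non--zero homogeneous $u\in V$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $V_0=\C\vac$ and $g\vac=\vac$, the second condition in \eqref{F} says that $F(\vac)\in\R$. This gives (a). By \eqref{A}, $\omega\phi u=(-1)^{2\D_u+p(u)}\phi\omega u$. Also $\ev{\phi v}=\overline{\ev v}$, so \eqref{form} gives
$$
(\phi u,\phi u)=(-1)^{2\D_u+p(u)}(u,u),
$$
and (b) follows.
\end{proof}

Part (b) is the spin--statistics theorem \cite[Proposition 3.3]{KMP2}, proved there by reduction to quasiprimary vectors. The formula of \cite[Corollary 4.7]{KMP} for the form on monomials follows from $(\vac,v)=\ev v$ by moving the modes across with \eqref{inv}.

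\section{The conjugate contragredient module and forms on modules}\label{modules}
Assume that $\phi$ and $L_1$ preserve each $V^{[\gamma]}$. The condition on $L_1$ is implicit in \cite{KMP}: without it, \eqref{dual} below need not define a twisted field. Let $-\Upsilon$ be the grading in which $V^{[\gamma]}$ has degree $[-\gamma]$.

Write $Y_M(a,z)=\sum_na_nz^{-n-\D_a}$, and extend $a\mapsto a_n$ linearly. Let $M$ be a $\Upsilon$--twisted module of \emph{positive energy}, that is, $M=\bigoplus_{j\in\R_{\ge0}}M_j$ with $a_nM_j\subseteq M_{j-n}$. Let $M_j^\dagger$ be the space of conjugate linear functionals on $M_j$, and set $M^\dagger=\bigoplus_jM_j^\dagger$. Put $Y_M^*(a,z)=Y_M(A(z)a,z^{-1})$.

\begin{theorem}[{\cite[Theorem 3.6]{KMP}}]\label{contra}
The formula
\begin{equation}\label{dual}
(Y_{M^\dagger}(a,z)m')(m)=m'(Y_M^*(a,z)m),\qquad m\in M,\ m'\in M^\dagger,
\end{equation}
makes $M^\dagger$ a $(-\Upsilon)$--twisted module. If all $M_j$ are finite--dimensional, then $M^{\dagger\dagger}\cong M$ naturally.
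\end{theorem}
\begin{proof}
In modes, \eqref{dual} reads $(a_nm')(m)=m'((\omega a)_{-n}m)$. Hence $a_nM^\dagger_j\subseteq M^\dagger_{j-n}$, the $Y_{M^\dagger}(a,z)$ are $(-\Upsilon)$--twisted fields, and $Y_{M^\dagger}(\vac,z)=I$.

We check \eqref{loc} and \eqref{prod} for $M^\dagger$. Take $a,b,m,m'$ homogeneous and $N$ large. By \eqref{loc} for $M$, in the variables $z^{-1},w^{-1}$,
$$
Q(z,w):=(z-w)^Nm'\big(Y^*_M(b,w)Y^*_M(a,z)m\big)=p(a,b)(z-w)^Nm'\big(Y^*_M(a,z)Y^*_M(b,w)m\big).
$$
This is \eqref{loc} for $M^\dagger$. By the grading, $Q$ is a finite sum of monomials of one degree, and both sides of \eqref{prod} for $M^\dagger$, evaluated at $m$, are homogeneous of that degree in $s,w$. So we may set $w=1$. If $z=1+s$, then $z^{-1}=1+r$ with $r=-s/(1+s)$, and \eqref{prod} for $M$ gives
$$
Q(1+s,1)=p(a,b)\,s^Nm'\big(Y_M(Y(A(1+s)a,r)\omega b,1)m\big).
$$
Applying $g$ to \eqref{zero}, we get $p(a,b)Y(A(1+s)a,r)\omega b=\omega Y(a,s)b$. Hence
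$$
Q(1+s,1)=s^N\big(Y_{M^\dagger}(Y(a,s)b,1)m'\big)(m),
$$
as required. Finally, since $\omega^2=I$, the map sending $m$ to the functional $m'\mapsto\overline{m'(m)}$ commutes with all modes. It is bijective when the $M_j$ are finite--dimensional.
\end{proof}

Let now $\Gamma=\Z$ or $\frac12\Z$, so that $-\Upsilon=\Upsilon$. A Hermitian form on $M$ is $\phi$--invariant if \eqref{inv} holds for $Y_M$, that is, if $(m_1,a_nm_2)=((\omega a)_{-n}m_1,m_2)$ for all modes $a_n$. A Hermitian form on $M_0$ is $\omega$--\emph{invariant} if this holds for the zero modes, by which the Zhu algebra acts on $M_0$. The next proof is the classical construction of the Shapovalov form.

\begin{proposition}[{\cite[Proposition 6.7]{KMP}}]
If $M_0$ generates $M$, then every $\omega$--invariant Hermitian form $(\cdot\,,\cdot)_0$ on $M_0$ extends uniquely to a $\phi$--invariant Hermitian form on $M$.
\end{proposition}
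\begin{proof}
Let $U$ be the tensor algebra on the space of symbols $a_n$, with the conjugate linear anti--involution given by $a_n^*=(\omega a)_{-n}$. It acts on $M$ and on $M^\dagger$, and $(xm')(m)=m'(x^*m)$. The commutator formula, which is the case $n=0$ of \eqref{Bor}, holds in both modules. So each $x\in U$ acts on both as the same combination of monomials whose indices do not decrease from left to right.

Let $\pi$ be the projection on degree $0$. If $x$ is such a monomial, then $\pi x$ kills $M_0$ and $M_0^\dagger$ unless all its indices are $0$. The map $M_0\to M_0^\dagger$, $m\mapsto(\cdot\,,m)_0$, commutes with the zero modes, hence with $\pi x$ for all $x\in U$. This means that $(\pi x^*m_1,m_2)_0=(m_1,\pi xm_2)_0$ for $m_1,m_2\in M_0$. We may therefore put
$$
(xm_1,ym_2)=(m_1,\pi x^*ym_2)_0=(\pi y^*xm_1,m_2)_0,\qquad x,y\in U.
$$
The middle expression depends on $y,m_2$ only through $ym_2$, and the last depends on $x,m_1$ only through $xm_1$. So we get a form on $M=UM_0$, and it is visibly Hermitian and invariant.

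For $j>0$, the space $M_j$ is spanned by vectors $a_nm$ with $n<0$, and these are orthogonal to $M_0$ under any invariant form. Hence every invariant extension is given by the formula above.
\end{proof}

\section{Invariant Hermitian forms on $W$--algebras}\label{W}
Let $\g$ be a simple finite--dimensional Lie superalgebra with reductive even part and a non--degenerate even supersymmetric invariant form $(\cdot|\cdot)$. Let $\{e,2x,f\}$ be an even $sl(2)$--triple, so that $(\g,x,f)$ is a \emph{Dynkin datum}. Let $\g=\bigoplus_j\g_j$ be the eigenspace decomposition of $\ad x$, put $\g_+=\bigoplus_{j>0}\g_j$, and let $\g^\natural$ be the centralizer of $f$ in $\g_0$.

For $k\ne-h^\vee$, the $W$--algebra $W^k(\g,x,f)$ of \cite{KRW}, \cite{KW} is a conformal vertex algebra. Its weight $1$ subspace consists of vectors $J^{\{v\}}$, $v\in\g^\natural$, and by \cite[Theorem 2.4(b)]{KRW}
\begin{equation}\label{LJ}
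L_1J^{\{v\}}=\big(\str_{\g_+}(\ad v)-2(k+h^\vee)(x|v)\big)\vac.
\end{equation}

Suppose that $k\in\R$, and that $\phi$ is a conjugate linear involution of $\g$ which fixes $x,f$ and satisfies $(\phi a|\phi b)=\overline{(a|b)}$. In a basis of the real form $\g^\phi$, the complex defining $W^k(\g,x,f)$, its differential and $L$ are given by formulas with real coefficients. So $\phi$ induces a conjugate linear involution of $W^k(\g,x,f)$. The next theorem applies to these involutions and to any other.

\begin{theorem}[{\cite[Theorem 7.4(b)]{KMP}}]
For each conjugate linear involution $\phi$ of $W^k(\g,x,f)$ there is a unique $\phi$--invariant Hermitian form with $(\vac,\vac)=1$, namely \eqref{form}.
\end{theorem}
\begin{proof}
By Corollary \ref{cft}(a), it is enough to show that \eqref{LJ} vanishes. As in \cite{KMP}, $2(x|v)=([e,f]|v)=(e|[f,v])=0$. For $j>0$, the $\g^\natural$--module $\g_{-j}$ is isomorphic to $\g_j$ via $(\ad f)^{2j}$, and it is dual to $\g_j$ via $(\cdot|\cdot)$. Hence $\str_{\g_j}(\ad v)=-\str_{\g_j}(\ad v)=0$.
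\end{proof}

Consider now the minimal case, where $x=\theta/2$, $f=e_{-\theta}$, $\g_{\pm1}=\C e_{\pm\theta}$ and $\g_j=0$ for $|j|>1$. The simple quotient $W_k=W_k(\g,\theta/2)$ is strongly generated by $L$, the $J^{\{a\}}$, and vectors $G^{\{u\}}$, $u\in\g_{-1/2}$, of weight $\frac32$ and parity $p(u)$. Let $\mathcal V$ be the subalgebra generated by the $J^{\{a\}}$. The level $k$ is \emph{collapsing} if $W_k=\mathcal V$.

The form $\beta(u,v)=(e_\theta|[u,v])$ on $\g_{-1/2}$ is non--degenerate. By \cite[Theorem 5.1]{KW} and \cite[Lemma 3.1]{AKMPP}, there is a monic quadratic polynomial $q$ such that
\begin{equation}\label{GG}
{G^{\{u\}}}_{(2)}G^{\{v\}}=4q(k)\beta(u,v)\vac,\qquad {G^{\{u\}}}_{(0)}G^{\{v\}}+2(k+h^\vee)\beta(u,v)L\in\mathcal V.
\end{equation}
(The algebras $sl(n+2|n)$ are set aside in \cite{AKMPP}. The proof of the first formula given there covers them too, since for them $\g_{-1/2}$ is the sum of two inequivalent, mutually dual, irreducible $\g^\natural$--modules.)

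\begin{theorem}[{\cite[Theorem 7.9]{KMP}}]
Suppose that $\g\neq sl(2)$ is a Lie algebra, or that $\g^\natural$ is not a Lie algebra. If $W_k$ has a positive definite invariant Hermitian form, then $k$ is collapsing and $q(k)=0$. In particular this happens for at most two values of $k$.
\end{theorem}
\begin{proof}
We first show that $\g_{-1/2}$ contains an even vector $u\ne0$. Otherwise $\g_{\pm1/2}$ are purely odd. The subspace $\sum_{j\ne0}(\g_j+[\g_j,\g_{-j}])$ is a non--zero ideal of $\g$, so $\g_0=[\g_{1/2},\g_{-1/2}]+\C x$ is purely even. Then $\g^\natural$ is a Lie algebra. If $\g$ is a Lie algebra too, then $\g_{\pm1/2}=0$ and $\g=sl(2)$. This contradicts the hypothesis.

By Corollary \ref{cft}(b), $G^{\{u\}}=0$ in $W_k$. Choose $v$ with $\beta(u,v)\ne0$. Then \eqref{GG} gives $q(k)=0$ and $L\in\mathcal V$. Any $G\in W_k$ of weight $\frac32$ is of the form $G^{\{w\}}$, and $L_1G=0$ because $W_k$ has no vectors of weight $\frac12$. So \eqref{form} and \eqref{GG} give $(G,G)=\ev{(gG)_{(2)}G}=0$, whence $G=0$. Thus all the generators of $W_k$ lie in $\mathcal V$.
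\end{proof}

\begin{thebibliography}{AKMPP}
\bibitem[AKMPP]{AKMPP} D.~Adamovi\'c, V.~G.~Kac, P.~M\"oseneder Frajria, P.~Papi, O.~Per\v se, \emph{Conformal embeddings of affine vertex algebras in minimal $W$-algebras I: structural results}, J. Algebra 500 (2018), 117--152.
\bibitem[AL]{AL} C.~Ai, X.~Lin, \emph{On the unitary structures of vertex operator superalgebras}, J. Algebra 487 (2017), 217--243.
\bibitem[BM]{BM} B.~Bakalov, T.~Milanov, \emph{$W$-constraints for the total descendant potential of a simple singularity}, Compos. Math. 149 (2013), 840--888.
\bibitem[B]{B} R.~E.~Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. USA 83 (1986), 3068--3071.
\bibitem[DL]{DL} C.~Dong, X.~Lin, \emph{Unitary vertex operator algebras}, J. Algebra 397 (2014), 252--277.
\bibitem[FHL]{FHL} I.~Frenkel, Y.-Z.~Huang, J.~Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. 104 (1993), no.~494.
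\bibitem[GG]{GG} M.~R.~Gaberdiel, P.~Goddard, \emph{Axiomatic conformal field theory}, Comm. Math. Phys. 209 (2000), 549--594.
\bibitem[K]{K} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., University Lecture Series 10, Amer. Math. Soc., 1998.
\bibitem[KMP]{KMP} V.~G.~Kac, P.~M\"oseneder Frajria, P.~Papi, \emph{Invariant Hermitian forms on vertex algebras}, arXiv:2008.13178.
\bibitem[KMP2]{KMP2} V.~G.~Kac, P.~M\"oseneder Frajria, P.~Papi, \emph{On unitary vertex operator algebras}, arXiv:2610.29878.
\bibitem[KRW]{KRW} V.~G.~Kac, S.-S.~Roan, M.~Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. 241 (2003), 307--342.
\bibitem[KW]{KW} V.~G.~Kac, M.~Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458; Corrigendum, Adv. Math. 193 (2005), 453--455.
\bibitem[Li]{Li} H.~Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994), 279--297.
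\bibitem[R]{R} M.~Roitman, \emph{Invariant bilinear forms on a vertex algebra and the radical}, arXiv:math/0210432.
\bibitem[S]{S} N.~R.~Scheithauer, \emph{Vertex algebras, Lie algebras and superstrings}, arXiv:hep-th/9802058.
\end{thebibliography}
\end{document}
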